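\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title{Kumjian-Pask Algebras of Finite Gelfand-Kirillov Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth and the Gelfand-Kirillov dimension of the Kumjian-Pask algebra of
an arbitrary finite higher-rank graph are read off from its skeleton. For
infinite graphs this is shown to be impossible: one acyclic skeleton of rank
two carries algebras of every dimension in $[2,\infty]$.
\end{abstract}
\maketitle

\section{Introduction}

Kumjian-Pask algebras [ACHR, CP] are attached to the higher-rank graphs of
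[KuP]; in rank one they are the Leavitt path algebras. Alahmadi, Alsulami,
Jain and Zelmanov [AAJZ] proved that the Leavitt path algebra of a finite
graph grows polynomially exactly when the cycles are pairwise disjoint. Its
Gelfand-Kirillov dimension is then $\max(2d_1-1,2d_2)$, where $d_1$ and $d_2$
are the greatest lengths of a chain of cycles and of a chain with an exit.
This was carried over to infinite graphs [MS], to weighted graphs and
hypergraphs [P1, P2], and to commutative coefficient rings [KO]. We know of no
earlier result of this kind in higher rank.

Here we (i) give bases for a natural filtration of a Kumjian-Pask algebra
(Theorem \ref{basis}), (ii) find the growth and the Gelfand-Kirillov dimension
for every finite graph of every rank, with no assumption on sinks or local
convexity (Theorem \ref{main}), and (iii) show that for infinite graphs of
rank at least two the dimension is not determined by the skeleton, and takes
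every value allowed by Bergman's gap theorem (Theorem \ref{wild} and
Corollary \ref{values}).

The idempotents used in (i) are the familiar gap projections of [RSY], and the
count of paths along chains of cycles in (ii) follows [AAJZ]. Part (iii) uses
the relation between subword complexity and growth found in [N], and the
classical device of prescribing a dimension by the gaps allowed between
occurrences of a letter (see [KL, Chapter 2]). That an acyclic graph of rank
two can have a non-AF $C^*$-algebra was shown in [ES].

\section{Definitions and Terminology}

Let $\N=\{0,1,2,\dots\}$, $[k]=\{1,\dots,k\}$ and $\one=(1,\dots,1)\in\N^k$.
We order $\Z^k$ coordinatewise and write $\vee$, $\wedge$ for maximum and
minimum. A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a
functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+m'$, there is a
unique factorization $\lambda=\mu\nu$ with $d(\mu)=m$, $d(\nu)=m'$. Morphisms
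are called paths, and $d(\lambda)$ is the degree of $\lambda$. A path starts at
$s(\lambda)$ and ends at $r(\lambda)$, and $\mu\nu$ is defined if
$r(\mu)=s(\nu)$. This is the convention of [AAJZ]; in [CP] the letters $r$ and
$s$ are interchanged. We say that $\mu\nu$ extends $\mu$.

Paths of degree $0$ are vertices. Paths whose degree is the $i$-th unit vector
are edges of colour $i$; they form a directed graph $\Gamma_i$. The graphs
$\Gamma_1,\dots,\Gamma_k$ together are the \emph{skeleton} of $\Lambda$. A
\emph{cycle of colour $i$} is the subgraph of $\Gamma_i$ traced by a nontrivial
closed path whose edges have distinct sources. We call $\Lambda$ \emph{finite}
if its skeleton is finite, and \emph{row-finite} if each vertex emits finitely
many edges. It has \emph{no sinks} if each vertex emits edges of all colours.

Put
\[
\Lambda^{\min}(\lambda,\mu)=\{(\alpha,\beta):\lambda\alpha=\mu\beta,\
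d(\lambda\alpha)=d(\lambda)\vee d(\mu)\}.
\]
The paths $\lambda\alpha$ that arise are the minimal common extensions of
$\lambda$ and $\mu$. All our graphs are \emph{finitely aligned}, that is, these
sets are finite. This is automatic for row-finite graphs. A set $E$ of paths
starting at $v$ is \emph{exhaustive} if every path starting at $v$ has a common
extension with some member of $E$.

Fix a field $F$. The Kumjian-Pask algebra $\KP(\Lambda)$ has generators
$\lambda,\lambda^*$ ($\lambda\in\Lambda$), with $v^*=v$ for vertices, and the
following relations:
\begin{enumerate}
\item $vw=\delta_{v,w}v$ for vertices $v,w$;
\item $\lambda\cdot\mu=\lambda\mu$ and $\mu^*\cdot\lambda^*=(\lambda\mu)^*$ if
$r(\lambda)=s(\mu)$;
\item $\lambda^*\mu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)}\alpha\beta^*$;
\item $\prod_{\lambda\in E}(v-\lambda\lambda^*)=0$ for every finite exhaustive
set $E$ of paths starting at $v$.
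\end{enumerate}
By a \emph{$\Lambda$-algebra} we mean a $\Z^k$-graded algebra generated by
elements $\lambda$, $\lambda^*$ of degrees $d(\lambda)$, $-d(\lambda)$ that
satisfy (1)--(3), with all vertices nonzero. By [CP, Theorem 3.7],
$\KP(\Lambda)$ is a $\Lambda$-algebra.

In a $\Lambda$-algebra, relation (3) gives
\begin{gather}
\lambda^*\mu=\delta_{\lambda,\mu}\,r(\lambda)\quad\text{if }d(\lambda)=d(\mu),
\tag{5}\\
\lambda\mu^*\cdot\lambda'\mu'^*=
\sum_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\lambda')}(\lambda\alpha)(\mu'\beta)^*,
\qquad d(\alpha)\le d(\lambda'),\ d(\beta)\le d(\mu). \tag{6}
\end{gather}
Hence the monomials $\lambda\mu^*$ with $r(\lambda)=r(\mu)$ span the algebra,
and the elements $\lambda\lambda^*$ are commuting nonzero idempotents. If
$\Lambda$ is row-finite and has no sinks, then (4) and (5) yield in
$\KP(\Lambda)$
\begin{equation}
v=\sum_{s(\nu)=v,\ d(\nu)=m}\nu\nu^*\qquad(m\in\N^k). \tag{7}
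\end{equation}

\section{A Basis}

Let $\Lambda$ be row-finite and let $A$ be a $\Lambda$-algebra. For a vertex
$v$ and $i\in[k]$ let $\pi_{v,i}=\sum ee^*$, the sum being over the edges of
colour $i$ emitted by $v$. For $J\subseteq[k]$ define the idempotent
\[
Q(v,J)=v\prod_{i\notin J}(v-\pi_{v,i}).
\]
Call the pair $(v,J)$ \emph{admissible} if $Q(v,J)\ne0$.

For $m\in\N^k$ let $A_m$ be the span of the monomials $\lambda\mu^*$ with
$r(\lambda)=r(\mu)$ and $d(\lambda)\vee d(\mu)\le m$. For such $\lambda,\mu$ put
\[
J_m(\lambda,\mu)=\{j:(d(\lambda)\vee d(\mu))_j=m_j\},\qquad
[\lambda,\mu]_m=\lambda\,Q(r(\lambda),J_m(\lambda,\mu))\,\mu^*.
\]

\begin{theorem}\label{basis}
The elements $[\lambda,\mu]_m$ for which $(r(\lambda),J_m(\lambda,\mu))$ is
admissible form a basis of $A_m$.
\end{theorem}

\begin{proof}
By (6), $\prod_{i\in I}\pi_{v,i}$ is the sum of $\nu\nu^*$ over the paths $\nu$
that start at $v$ and whose degree is the indicator vector of $I$. So
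$[\lambda,\mu]_m-\lambda\mu^*$ is a combination of monomials
$(\lambda\nu)(\mu\nu)^*$ with $d(\nu)\ne0$ and
$d(\lambda\nu)\vee d(\mu\nu)\le m$. Descending induction on $d(\lambda)$ shows
that the elements $[\lambda,\mu]_m$ span $A_m$. Those that are not listed in
the theorem are zero.

For $p\in\N^k$ and $d(\lambda)\le p$ write
$Q_p(\lambda)=Q(r(\lambda),\{j:d(\lambda)_j=p_j\})$. We claim that
\begin{equation}
Q_p(\lambda)\,\lambda^*\lambda'\,Q_p(\lambda')=\delta_{\lambda,\lambda'}Q_p(\lambda)
\qquad(d(\lambda),d(\lambda')\le p). \tag{8}
\end{equation}
For $\lambda=\lambda'$ this is (5). Let $\lambda\ne\lambda'$ and
$(\alpha,\beta)\in\Lambda^{\min}(\lambda,\lambda')$. One of $\alpha,\beta$ is
not a vertex. If $d(\alpha)_i>0$, then $d(\lambda)_i<p_i$, and $\alpha$ extends
an edge of colour $i$. Therefore $Q_p(\lambda)\alpha=0$. Likewise
$\beta^*Q_p(\lambda')=0$ if $d(\beta)\ne0$. Now (8) follows from (3).

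Since $A$ is graded, it is enough to prove independence for the pairs with a
fixed value $g$ of $d(\lambda)-d(\mu)$. Put $g^+=g\vee0$, $g^-=(-g)\vee0$,
$p=m-g^-$ and $p'=m-g^+$. For these pairs
$d(\lambda)\vee d(\mu)=d(\lambda)+g^-=d(\mu)+g^+$, so
\[
Q(r(\lambda),J_m(\lambda,\mu))=Q_p(\lambda)=Q_{p'}(\mu).
\]
Suppose $\sum c_{\lambda,\mu}[\lambda,\mu]_m=0$. Multiply by
$Q_p(\lambda)\lambda^*$ on the left and by $\mu Q_{p'}(\mu)$ on the right. By
(8) we get $c_{\lambda,\mu}Q_p(\lambda)=0$, and so $c_{\lambda,\mu}=0$.
\end{proof}

In $\KP(\Lambda)$ admissibility is a property of the graph. For a finite set
$E$ of edges emitted by $v$,
\begin{equation}
v\prod_{e\in E}(v-ee^*)\ne0\iff E\text{ is not exhaustive}. \tag{9}
\end{equation}
One direction is (4). For the other, if $\mu$ starts at $v$ and has no common
extension with a member of $E$, then left multiplication by the product fixes
$\mu\ne0$. When $E$ consists of the edges emitted by $v$ with colours outside
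$J$, the product in (9) is $Q(v,J)$.

In the absence of sinks the basis of [AAJZ] has a direct analogue. The problem
of finding a basis was raised in [P3] and solved there for standard
$k$-graphs.

\begin{corollary}
Let $\Lambda$ be row-finite with no sinks. For each vertex $v$ select a path
$\gamma(v)$ of degree $\one$ starting at $v$. Then $\KP(\Lambda)$ has a basis
consisting of the monomials $\lambda\mu^*$ such that $r(\lambda)=r(\mu)$,
$d(\lambda)\wedge d(\mu)\in\N\one$, and $(\lambda,\mu)$ is not of the form
$(\lambda'\gamma(v),\mu'\gamma(v))$.
\end{corollary}

\begin{proof}
Fix $g\in\Z^k$. The set $\mathcal M_n$ of monomials with
$d(\lambda)=g^++n\one$, $d(\mu)=g^-+n\one$ is independent by Theorem
\ref{basis}. By (7) the spans of these sets increase and exhaust the component
of degree $g$. Relation (7) writes the members of $\mathcal M_n$ as sums over
disjoint subsets of $\mathcal M_{n+1}$. Each sum contains exactly one excluded
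monomial, and every excluded monomial of $\mathcal M_{n+1}$ occurs in one of
the sums. So the remaining members of $\mathcal M_{n+1}$ are a basis of its
span modulo the span of $\mathcal M_n$.
\end{proof}

\section{Kumjian-Pask Algebras of Polynomial Growth}

For positive functions write $f\preccurlyeq g$ if $f(n)\le Cg(Cn)$ for some
integer $C$ and all $n\ge 1$, and $f\sim g$ if also $g\preccurlyeq f$. The
growth of a unital algebra generated by a finite-dimensional subspace $X\ni1$
is the $\sim$-class of $\dim X^n$, and its Gelfand-Kirillov dimension is
$\limsup\ln\dim X^n/\ln n$. For an arbitrary algebra, $\GK$ is the supremum
over finitely generated subalgebras. Growth does not increase on passing to
finitely generated subalgebras, to quotients or to matrix algebras; see [KL].

In this section $\Lambda$ is a finite $k$-graph and $A$ is a
$\Lambda$-algebra. Let $X$ be spanned by the vertices and the elements $e,e^*$,
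where $e$ is an edge. By (6),
$X^n\subseteq A_{n\one}\subseteq X^{2kn}$. So the growth of $A$ is that of
$\dim A_{n\one}$. Let $P_v(n)$ be the number of paths of degree at most
$n\one$ that end at $v$.

\begin{lemma}\label{average}
For $n\ge1$,
\[
\max_{(v,J)}\frac{P_v(n-1)^2}{n^{|J|}}\le\dim A_{n\one}\le
\sum_{(v,J)}\frac{P_v(2n)^2}{n^{|J|}},
\]
where $(v,J)$ runs over the admissible pairs.
\end{lemma}

\begin{proof}
We apply Theorem \ref{basis} to many values of $m$ and average.

Fix an admissible pair $(v,J)$. Given paths $\lambda,\mu$ of degree at most
$(n-1)\one$ ending at $v$, define $m$ by $m_j=(d(\lambda)\vee d(\mu))_j$ for
$j\in J$ and $m_i=n$ for $i\notin J$. Then $J_m(\lambda,\mu)=J$, so
$[\lambda,\mu]_m$ belongs to the basis of $A_m\subseteq A_{n\one}$. At most
$n^{|J|}$ vectors $m$ occur. One of them therefore serves at least
$P_v(n-1)^2/n^{|J|}$ pairs $(\lambda,\mu)$. This is the lower bound.

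Next, $A_{n\one}\subseteq A_m$ for each of the $n^k$ vectors
$m\in\{n,\dots,2n-1\}^k$. For given $\lambda$, $\mu$ and $J$, the equation
$J_m(\lambda,\mu)=J$ fixes the coordinates of $m$ in $J$, so it holds for at
most $n^{k-|J|}$ of these vectors. Hence
\[
n^k\dim A_{n\one}\le\sum_m\dim A_m\le\sum_{(v,J)}n^{k-|J|}P_v(2n)^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{exp}
If two distinct cycles of the same colour meet, then $A$ grows exponentially.
\end{corollary}

\begin{proof}
Base both cycles at a common vertex $v$. A concatenation of copies of the two
cycles can be decoded by cutting it at its visits to $v$. Hence $P_v(n)$ grows
exponentially. The pair $(v,[k])$ is admissible, so Lemma \ref{average}
applies.
\end{proof}

Suppose now that in each $\Gamma_i$ the cycles are pairwise disjoint. Every
path of $\Lambda$ is uniquely a product $\lambda_1\cdots\lambda_k$, where
$\lambda_i$ is a path of $\Gamma_i$, possibly a single vertex. Let
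$z_i(\lambda_i)$ be the number of cycles of colour $i$ that have a vertex on
$\lambda_i$. The \emph{height} of a vertex $v$ is
\[
h(v)=\max\{z_1(\lambda_1)+\dots+z_k(\lambda_k):\ r(\lambda_1\cdots\lambda_k)=v\}.
\]
Thus $h(v)$ is the length of the longest chain of cycles leading to $v$, the
colours being used in increasing order. Let $c(v)$ be the number of colours of
the edges emitted by $v$. Both numbers depend only on the skeleton.

\begin{lemma}\label{count}
$P_v(n)$ lies between two positive constant multiples of $(n+1)^{h(v)}$. If
there is a path from $v$ to $w$, then $h(v)\le h(w)$.
\end{lemma}

\begin{proof}
A nontrivial closed path in $\Gamma_i$ winds around a single cycle. Indeed, if
it is not itself a cycle, it splits into two shorter closed paths through a
common vertex; by induction each of them winds around a cycle, and these two
cycles coincide. It follows that a path of $\Gamma_i$ which leaves a cycle
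never returns to it.

Consequently each path of $\Gamma_i$ arises in exactly one way from a path
without repeated vertices by inserting, for every cycle that this path meets,
some number $l\ge0$ of full turns at the first meeting point. The insertions do
not change $z_i$. So the paths $\lambda_1\cdots\lambda_k$ ending at $v$ fall
into finitely many families. Each family is parametrized by $\N^t$ for some
$t\le h(v)$, and $t=h(v)$ occurs. Such a family has at most $(n+1)^t$ members
of degree at most $n\one$, and for large $n$ at least a positive constant times
$n^t$. This proves the first assertion.

If $\nu$ goes from $v$ to $w$, then $\lambda\mapsto\lambda\nu$ is injective by
unique factorization. So $P_v(n)\le P_w(n+C)$ for a constant $C$, which gives
the second assertion.
\end{proof}

The lemma also shows that $h$ does not depend on the numbering of the colours.
By Lemmas \ref{average} and \ref{count}, the growth of $A$ is $n^{\kappa}$,
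where
\begin{equation}
\kappa=\max\{2h(v)-|J|:(v,J)\text{ is admissible}\}. \tag{10}
\end{equation}

\begin{theorem}\label{main}
Let $\Lambda$ be a finite $k$-graph.
\begin{enumerate}
\item[(a)] The growth of $\KP(\Lambda)$ is polynomially bounded exactly when
the cycles of each colour are pairwise disjoint. Otherwise it is exponential.
\item[(b)] In the first case the growth is $n^\kappa$, where
\[
\kappa=\GK\KP(\Lambda)=\max_v\,\bigl(2h(v)-c(v)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Corollary \ref{exp} and (10). It remains to compute the
maximum in (10).

If $J$ is the set of colours emitted by $v$, then $Q(v,J)=v\neq0$. Hence
$\kappa\ge2h(v)-c(v)$ for every $v$.

Conversely, let $(v,J)$ be admissible. By (9) there is a path $\mu$ starting at
$v$ that has no common extension with any edge whose colour is outside $J$. Put
$w=r(\mu)$. If $w$ emitted an edge $f$ of colour $i\notin J$, then $\mu f$ would
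extend both $\mu$ and an edge of colour $i$. So $c(w)\le|J|$. Also
$h(w)\ge h(v)$ by Lemma \ref{count}. Therefore $2h(v)-|J|\le2h(w)-c(w)$.
\end{proof}

Let $k=1$ and suppose that there is a cycle. The vertices that are not sinks
contribute $2d_1-1$ to the maximum, and the sinks contribute at most $2d_2$. A
chain with an exit leads on to a sink or to another cycle, so the maximum is
at least $2d_2$. Thus Theorem \ref{main} gives back $\max(2d_1-1,2d_2)$; see
[KO] for a form of this formula in terms of heights.

For an example that is not locally convex, let $k\geq2$ and take two vertices
$u,w$. Take one path of each degree from $u$ to $u$ and one path of each
nonzero degree from $u$ to $w$. Here $h(u)=h(w)=k$, $c(u)=k$ and $c(w)=0$, so
the dimension is $2k$.

\section{Infinite Graphs}

Call a subcategory $\Delta\subseteq\Lambda$ \emph{closed} if it contains all
factors of its paths and all minimal common extensions of pairs of its paths.
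Then $\Delta$ is a $k$-graph, and the elements $\lambda,\lambda^*$
($\lambda\in\Delta$) generate a $\Delta$-algebra inside $\KP(\Lambda)$.
Applying Corollary \ref{exp}, (9) and (10) to these subalgebras, we obtain the
following.

\begin{corollary}\label{local}
Suppose that each finite set of paths of $\Lambda$ lies in a finite closed
$k$-graph $\Delta\subseteq\Lambda$. If two distinct cycles of the same colour
meet, then $\GK\KP(\Lambda)=\infty$. Otherwise
\[
\GK\KP(\Lambda)=\sup\,(2h_\Delta(v)-|J|).
\]
The supremum is over all finite closed $\Delta$, all vertices $v$ of $\Delta$,
and all $J\subseteq[k]$ such that the edges of $\Delta$ emitted by $v$ with
colours outside $J$ are not exhaustive in $\Lambda$. In particular, the
dimension is an integer or $\infty$.
\end{corollary}

The hypothesis always holds for $k=1$, which is the case treated in [MS]. We
now show that in rank two neither the formula nor integrality survives without
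it.

Let $W$ be the set of finite words in the letters $0,1$ that contain at most
one $1$, and let $o$ be the empty word. For $j\ge1$ put $n_j=2^j$ and
$M_j=jn_j^{j+1}$. Define a two-coloured graph $\Sigma$. Its vertices are the
words of $W$ and the symbols $t_{j,N}$ with $j\ge1$, $N>n_j$. Its edges are:
\begin{itemize}
\item for $w\in W$ and a letter $a$, an edge of colour $1$ from $w$ to $aw$ if
$aw\in W$, and an edge of colour $2$ from $w$ to $wa$ if $wa\in W$;
\item $M_j$ edges of each colour from every word of length $n_j$ to
$t_{j,n_j+1}$;
\item one edge of each colour from $t_{j,N}$ to $t_{j,N+1}$.
\end{itemize}
This graph is row-finite, has no sinks, and has no nontrivial closed paths.

A \emph{filling} is a disjoint union $Y=\bigcup_{j\ge1}Y_j$ of finite sets,
with a permutation $T$ that preserves each $Y_j$ and a labelling
$\varphi:Y\to\{0,1\}$, subject to one condition. Write
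\[
y[p,q)=\varphi(T^py)\varphi(T^{p+1}y)\cdots\varphi(T^{q-1}y).
\]
The condition is that on $Y_j$ the map $y\mapsto y[0,n_j)$ has values in $W$
and takes each word of $W$ of length $n_j$ exactly $M_j$ times. Let $\omega(N)$
be the number of distinct words $y[0,N)$, $y\in Y$. This function is
nondecreasing.

\begin{lemma}\label{filling}
For every filling there is a $2$-graph $\Lambda$ with skeleton $\Sigma$ such
that all finitely generated subalgebras of $\KP(\Lambda)$ have growth
$\preccurlyeq n\,\omega(n)$, and one of them has growth $\sim n\,\omega(n)$.
\end{lemma}

\begin{proof}
\emph{The graph.} Let $w\in W$, $(p,q)\in\N^2$ and $N=|w|+p+q$. The paths of
degree $(p,q)$ starting at $w$ are:
\begin{enumerate}
\item[(A)] the triples of words $(a,w,b)$ with $|a|=p$, $|b|=q$, $awb\in W$;
such a path ends at $awb$;
\item[(B)] the points $y\in Y_j$ with $|w|\le n_j<N$ and $y[0,|w|)=w$; such a
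path ends at $t_{j,N}$. Its start and degree are part of its data.
\end{enumerate}
From $t_{j,N}$ there is exactly one path of each degree $(p,q)$. It ends at
$t_{j,N+p+q}$ and is said to be of type (C). Under composition degrees add, and
\[
(a,w,b)(a',awb,b')=(a'a,w,bb'),\qquad (a,w,b)\,y=T^{|a|}y,\qquad y\,\nu=y
\]
for $\nu$ of type (C). These rules are associative.

Unique factorization is clear for types (A) and (C). Let $y\in Y_j$ be a path
of type (B) starting at $w$, and prescribe the degree $(p',q')$ of its first
factor. If $|w|+p'+q'>n_j$, the only factorization is $y$ followed by a path of
type (C). Otherwise the only factorization is $(a,w,b)\,T^{-p'}y$ with
$awb=y[-p',|w|+q')$. This word is in $W$ because its length is at most $n_j$.
So $\Lambda$ is a $2$-graph, and by the definition of a filling its skeleton is
$\Sigma$.

\emph{Reduction to a corner.} Put $A=\KP(\Lambda)$ and $B=oAo$; the identity of
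$B$ is $o$. For each vertex $v$ choose a path $\eta_v$ from $o$ to $v$. If $f$
is the sum of a finite set of vertices, then $x\mapsto(\eta_ux\eta_v^*)_{u,v}$,
with $u,v$ in that set, embeds $fAf$ in a matrix algebra over $B$. Every
finitely generated subalgebra of $A$ lies in some $fAf$. So it suffices to
prove the assertion for $B$.

\emph{Idempotents.} To a path $\lambda$ of degree $(p,q)$ starting at $o$
attach a \emph{cell} $C(\lambda)\subseteq Y$:
\[
C(y)=\{y\},\qquad
C(a,o,b)=\Bigl\{y\in\bigcup_{n_j\ge p+q}Y_j:\ y[-p,q)=ab\Bigr\}.
\]
The cells of a fixed degree are nonempty and partition $Y$. The factorizations
described above show that $C(\lambda\nu)\subseteq C(\lambda)$. Hence
$C(\lambda)$ is the disjoint union of the cells $C(\lambda\nu)$ with $\nu$ of
any given degree. By (5) and (7), the rule $e(C(\lambda))=\lambda\lambda^*$
therefore extends to an injective Boolean homomorphism $C\mapsto e(C)$, from
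the finite unions of cells to a Boolean algebra of idempotents of $B$. Each
$Y_j$ is a finite union of cells, and so is each \emph{cylinder}
$\{y\in Y:y[p,q)=w\}$.

\emph{The shift.} For a letter $a$ let $\beta_a$ and $\rho_a$ be the edges of
colours $1$ and $2$ from $o$ to $a$. By (5) and (7),
$U=\beta_0\rho_0^*+\beta_1\rho_1^*$ is invertible in $B$, with inverse
$\rho_0\beta_0^*+\rho_1\beta_1^*$. Let $\lambda$ start at $o$ and have degree
$(p,q)$ with $q\ge1$. Then $\lambda=\rho_a\nu$ for some $a$ and $\nu$, and
$U\lambda=\beta_a\nu$. By the composition rules this path has degree
$(p+1,q-1)$, the same end as $\lambda$, and cell $TC(\lambda)$. It follows that
\[
Ue(C)U^{-1}=e(TC).
\]
A path from $o$ to a given word is determined by its degree. So if
$\lambda,\mu$ go from $o$ to the same word, then $\lambda=U^i\mu$ for some
$i\in\Z$, and
\begin{equation}
\lambda\mu^*=U^ie(C(\mu)). \tag{11}
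\end{equation}

\emph{The tails.} Let $B_j$ be the span of the monomials $\lambda\mu^*\in B$
with $r(\lambda)=r(\mu)=t_{j,N}$ for some $N$. By (6) it is an ideal of $B$. By
(7), $\nu\nu^*=s(\nu)$ for $\nu$ of type (C). Hence such a monomial depends
only on the points $y,y'\in Y_j$ that represent $\lambda,\mu$ and on the
integer $i$ with $d(\lambda)-d(\mu)=(i,-i)$. Denote it by $E(y,y',i)$. Choosing
representatives whose middle factors have equal degrees, we get from (5)
\[
E(y,y',i)E(y'',y''',i')=\delta_{y',y''}E(y,y''',i+i').
\]
Thus $B_j$ is a homomorphic image of the algebra of $|Y_j|\times|Y_j|$ matrices
over $F[\xi,\xi^{-1}]$, and its growth is at most linear. Its identity is
$e(Y_j)$, which is therefore central in $B$.

\emph{The growth.} Let $D$ be the subalgebra generated by the span $V$ of $o$,
$U$, $U^{-1}$ and $e_1=e(\{y:\varphi(y)=1\})$. Put $e_0=o-e_1$. The cylinder
$C=\{y:y[0,n)=a_1\cdots a_n\}$ satisfies
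\[
e(C)=e_{a_1}U^{-1}e_{a_2}U^{-1}\cdots U^{-1}e_{a_n}U^{n-1}.
\]
So $D$ contains the idempotents of all cylinders. The cell in (11) is a
cylinder with finitely many $Y_j$ removed, whence $B=D+\sum_jB_j$. Each
finitely generated subalgebra of $B$ thus lies in some
\[
D+B_1+\dots+B_s=D\,\bigl(o-e(Y_1\cup\dots\cup Y_s)\bigr)\times B_1\times\dots\times B_s ,
\]
and the first factor is a quotient of $D$.

It remains to show that $D$ has growth $n\,\omega(n)$. The space $V^n$ lies in
the span of the elements $e(C)U^i$, where $|i|\le n$ and $C$ is a cylinder on
$[-n,n+1)$. Hence $\dim V^n\le(2n+1)\omega(2n+1)$. On the other hand, the
elements $e(C)U^i$ with $0\le i<n$ and $C$ a nonempty cylinder on $[0,n)$ lie
in $V^{4n}$. They are independent, because different powers of $U$ have
different degrees and the $e(C)$ are nonzero and orthogonal. Hence
$\dim V^{4n}\ge n\,\omega(n)$.
\end{proof}

\begin{theorem}\label{wild}
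For every $\alpha\in[2,\infty]$ there is a $2$-graph $\Lambda$ with skeleton
$\Sigma$ and $\GK\KP(\Lambda)=\alpha$. For $\alpha=\infty$ it can be chosen so
that no finitely generated subalgebra grows exponentially.
\end{theorem}

\begin{proof}
For each $j$ choose an integer $r_j$ with $1\le r_j\le j$, and a set $S_j$ of
$r_j$-tuples $(g_1,\dots,g_{r_j})$ of integers with $n_j\le g_i<2n_j$. For each
tuple put into $Y_j$ one $T$-orbit of length $\sum g_i$, labelled by the cyclic
word
\[
10^{g_1-1}\,10^{g_2-1}\cdots10^{g_{r_j}-1}.
\]
On these orbits all words $y[0,n_j)$ lie in $W$. Each word of length $n_j$ with
one $1$ occurs $r_j|S_j|$ times, and $0^{n_j}$ occurs at most $r_jn_j|S_j|$
times. Both numbers are at most $M_j$, since $|S_j|\le n_j^j$. Now add orbits
of length $n_j$ labelled $10^{n_j-1}$, each of which contributes every word
with one $1$ once, and fixed points labelled $0$. With the right numbers of
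these we obtain a filling.

The sets $Y_j$ with $n_j\ge N$ give only the $N+1$ words of length $N$ in $W$.
Therefore
\begin{equation}
\omega(N)\le N+1+\sum_{n_j<N}\bigl(2r_jn_j|S_j|+n_j+1\bigr). \tag{12}
\end{equation}
Next take a tuple in $S_j$ and an integer $0\le i<n_j$. Read $(2r_j+1)n_j$
letters along the orbit of the tuple, starting $i$ steps before its first $1$.
The resulting word begins with $0^i10^{g_1-1}1\cdots10^{g_{r_j}-1}1$, so it
determines both $i$ and the tuple. Therefore
\begin{equation}
\omega\bigl((2r_j+1)n_j\bigr)\ge n_j|S_j|. \tag{13}
\end{equation}

Let $\alpha=2+\sigma<\infty$, and fix an integer $r\ge\max(1,\sigma)$. Take
$S_j=\emptyset$ for $j<r$. For $j\ge r$ take $r_j=r$ and
$|S_j|=\lfloor n_j^\sigma\rfloor$, which is possible because there are $n_j^r$
tuples. Since $n_j=2^j$ and $\omega$ is nondecreasing, (12) and (13) give
$\omega(N)\sim N^{1+\sigma}$. By Lemma \ref{filling} the dimension is
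$2+\sigma$.

For $\alpha=\infty$ take $r_j=j$ and let $S_j$ consist of all $n_j^j$ tuples.
By (13), $\omega((2j+1)2^j)\ge2^{j(j+1)}$, so $\omega$ is not polynomially
bounded. By (12), $\omega(N)\le N^{O(\ln N)}$. Lemma \ref{filling} finishes the
proof.
\end{proof}

\begin{corollary}\label{values}
For every $k\ge2$, the set of Gelfand-Kirillov dimensions of Kumjian-Pask
algebras of row-finite $k$-graphs is $\{0,1\}\cup[2,\infty]$.
\end{corollary}

\begin{proof}
No algebra has dimension in $(0,1)$, and by Bergman's theorem
[KL, Theorem 2.5] none has dimension in $(1,2)$. A single vertex gives $0$ and
a single loop gives $1$. The other values come from Theorem \ref{wild}, since a
$2$-graph is a $k$-graph in which the remaining colours are not used.
\end{proof}

Finally, it is not enough in Theorem \ref{main} to assume that the set of
vertices is finite.

\begin{theorem}
There is a finitely aligned $2$-graph $\Lambda$ with five vertices whose only
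cycles are two disjoint loops, such that $\GK\KP(\Lambda)=\infty$.
\end{theorem}

\begin{proof}
Let $i$ run over $\Z$, and let $S$ run over the nonempty finite sets of
positive integers with $\max S<2\min S$. Each $i$ lies in finitely many $S$.
Take vertices $u,v,w,w',z$. The edges of colour $1$ are a loop $a$ at $u$, a
loop $b$ at $v$, and
\[
f:u\to w,\qquad f_{i,S}:u\to w'\ \ (i\notin S),\qquad g_S:v\to z.
\]
The edges of colour $2$ are
\[
e_i:u\to v,\qquad x_{i,S}:w\to z\ \ (i\in S),\qquad x:w'\to z.
\]
The rules
\[
ae_i=e_{i-1}b,\qquad fx_{i,S}=e_ig_S\ \ (i\in S),\qquad
f_{i,S}\,x=e_ig_S\ \ (i\notin S)
\]
define a bijection, preserving both endpoints, between the paths coloured
$1,2$ and the paths coloured $2,1$. Any such bijection defines a $2$-graph
[KuP, Section 6]. Two edges have finitely many minimal common extensions. The
same then holds for any two paths, by induction on their total length, since
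\[
|\Lambda^{\min}(\lambda\lambda',\mu)|=
\sum_{(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)}|\Lambda^{\min}(\lambda',\alpha)|.
\]

For $i\ge1$ we have $e_i=(a^*)^ie_0b^i$. By (3) and (5),
\[
p_i:=e_i^*ff^*e_i=\sum_{S\ni i}g_Sg_S^*.
\]
So $p_i$ is a product of $4i+4$ factors taken from $a,b,e_0,f$ and their
stars. For a nonempty set $S\subseteq\{n,\dots,2n-1\}$,
\[
\prod_{i\in S}p_i=\sum_{S'\supseteq S}g_{S'}g_{S'}^*.
\]
The idempotents $g_{S'}g_{S'}^*$ are nonzero and orthogonal, so these $2^n-1$
products are independent by triangularity. Each has length at most $8n^2$ in
eight fixed elements. The subalgebra generated by these elements therefore has
superpolynomial growth.
\end{proof}

\section*{References}

[AAJZ] A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, Leavitt path algebras
of finite Gelfand-Kirillov dimension, J. Algebra Appl. 11 (2012), 1250225.

[ACHR] G. Aranda Pino, J. Clark, A. an Huef, I. Raeburn, Kumjian-Pask algebras
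of higher-rank graphs, Trans. Amer. Math. Soc. 365 (2013), 3613--3641.

[CP] L. O. Clark, Y. E. P. Pangalela, Kumjian-Pask algebras of finitely aligned
higher-rank graphs, J. Algebra 482 (2017), 364--397; arXiv:1512.06547.

[ES] D. G. Evans, A. Sims, When is the Cuntz-Krieger algebra of a higher-rank
graph approximately finite-dimensional?, J. Funct. Anal. 263 (2012), 183--215.

[KL] G. R. Krause, T. H. Lenagan, Growth of Algebras and Gelfand-Kirillov
Dimension, revised edition, Graduate Studies in Mathematics 22, AMS, 2000.

[KO] A. Ko\c{c}, M. \"Ozayd{\i}n, Leavitt path algebras with coefficients in a
commutative unital ring, arXiv:2309.13152.

[KuP] A. Kumjian, D. Pask, Higher rank graph $C^*$-algebras, New York J. Math.
6 (2000), 1--20.

[MS] J. M. Moreno-Fern\'andez, M. Siles Molina, Graph algebras and the
Gelfand-Kirillov dimension, J. Algebra Appl. 17 (2018), 1850095.

[N] V. Nekrashevych, Growth of \'etale groupoids and simple algebras,
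Internat. J. Algebra Comput. 26 (2016), 375--397.

[P1] R. Preusser, Weighted Leavitt path algebras of finite Gelfand-Kirillov
dimension, arXiv:1804.09287.

[P2] R. Preusser, Leavitt path algebras of hypergraphs, arXiv:1902.08719.

[P3] R. Preusser, Bases for Kumjian-Pask algebras over standard $k$-graphs,
arXiv:1801.00722.

[RSY] I. Raeburn, A. Sims, T. Yeend, The $C^*$-algebras of finitely aligned
higher-rank graphs, J. Funct. Anal. 213 (2004), 206--240.

\end{document}
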